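\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mM}{\mathrm{M}}
\newcommand{\ep}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand*{\theknown}{\Roman{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[An Elementary Proof of the Kelly--L\^e Theorem]{An Elementary Proof of the Kelly--L\^e Theorem on Uniform Dilations}
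\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kelly and L\^e characterized the $L\times N$ matrices $\bA(x)$ over $\Z[x]$ for which every infinite set $X\subset\T^N$ has dilations $\bA(n)X$ that are arbitrarily dense in translates of a subtorus of $\T^L$. We give a short proof of their theorem from first principles. We identify the subtorus at the outset and work only with points of $X$ that lie close together. The only exponential sum to be evaluated is then a geometric series. The same argument gives the effective version of the theorem, with exponents that are linear in $N$ and with the best possible power of the height of $\bA$.
\end{abstract}
\maketitle

\section{Introduction}

Write $\T=\R/\Z$, and give $\T^L$ the metric induced by the sup norm. A set $E\subset\T^L$ is \emph{$\ep$-dense in} a set $S\subset\T^L$ if each point of $S$ is at distance less than $\ep$ from a point of $E\cap S$. The study of dense dilations begins with a result of Glasner \cite{G}.

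\begin{known}[Glasner]
For every infinite $X\subset\T$ and every $\ep>0$, one of the dilations $nX$, $n\geq1$, is $\ep$-dense in $\T$.
\end{known}

Berend and Peres \cite{BP} and Alon and Peres \cite{AP} proved versions for large finite sets, and showed that the multiplier can be taken among the values of any non-constant $f\in\Z[x]$. Kelly and L\^e \cite{KL} replaced $f$ by a matrix
\[
\bA(x)=A_0+xA_1+\cdots+x^DA_D=A_0+\bA_*(x),\qquad A_d\in\mM_{L\times N}(\Z),\quad D\geq 1,
\]
so that each $\bA(n)$ maps $\T^N$ to $\T^L$. They observed that new obstructions appear. As in their paper, a \emph{subtorus} is a closed connected subgroup other than $\{\bzero\}$.

\begin{example}
Let $X=\{(s,s):0\leq s\leq 1/4\}\subset\T^2$. If $\bA(x)=\mathrm{diag}(x,x)$, then $\bA(n)X$ never leaves the diagonal subtorus. If $\bA(x)=\mathrm{diag}(x,x+1)$, then $\bA(n)X$ stays in a strip along the diagonal, and yet it meets each translate of the diagonal at most once.
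\end{example}

Our purpose is to give a simple proof of their main result \cite[Theorem 2]{KL}.

\begin{theorem}[Kelly--L\^e]\label{main}
For $\bA(x)\in\mM_{L\times N}(\Z[x])$, statements \textup{(1)} and \textup{(2)} are equivalent.
\begin{enumerate}[\upshape(1)]
\item To each infinite $X\subset\T^N$ one can attach a subtorus $\mT$ of $\T^L$ such that, for every $\ep>0$, some $\bA(n)X$ with $n\in\Z$ is $\ep$-dense in a translate of $\mT$.
\item Both of the following hold.
\begin{enumerate}[\upshape(a)]
\item The columns of $\bA_*(x)$ are linearly independent over $\Q$.
\item Whenever $\bv\in\Q^L$ and $\bw\in\Q^N$ satisfy $\bv\cdot A_d\bw=0$ for $d=1,\dots,D$, they also satisfy $\bv\cdot A_0\bw=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The hard direction is (2) $\Rightarrow$ (1). In \cite{KL}, an inequality of Barton, Montgomery and Vaaler \cite{BMV} leads to one exponential sum for each pair of points of $X$. Irrational phases are treated by Weyl's equidistribution theorem. Rational phases are treated by Hua's bound for complete sums, together with a count of the pairs having each denominator. Ramsey's theorem then places infinitely many points on a hyperplane, and the proof ends with an induction on $N$ in which $\bA$ is factored and replaced at each step.

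We know of no other proof of Theorem \ref{main}. The closest later work concerns density in the whole torus, with $L=N$. Bulinski and Fish \cite{BF1} treated matrices with $\bv\cdot\bA_*(x)\bw\neq0$ for all nonzero integer vectors $\bv,\bw$, and Shparlinski \cite{S} sharpened their bound. In \cite[Theorem D]{BF2} the same condition is imposed with $\bw$ ranging instead over the differences of points of $X$. All three proofs rely on Hua's bound. Recently Fish and Sanadhya \cite{FS} gave a soft criterion for density, proved by greedily selecting points with small pair correlations. Its hypothesis is that each point correlates strongly with only finitely many others, which need not be true under (a) and (b).

The proof given here uses none of the tools from \cite{KL} listed above. It rests on three observations.
\begin{itemize}
\item We may confine ourselves to points of $X$ that are very close together. The phases that occur then have a \emph{small} leading coefficient. For such a phase, differencing ends in a geometric series whether or not the coefficients are rational (Lemma \ref{small}). Denominators never enter.
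\item A single kernel with positive Fourier coefficients detects density in all subtori of $\T^L$ (Lemma \ref{kernel}). Thus we need no coordinates on $\mT$ and no factorization of $\bA$.
\item The subtorus can be written down in advance. It is the image of $A_1W+\cdots+A_DW$, where $W$ is a rational subspace of least dimension with a coset containing infinitely many points of $X$.
\end{itemize}

Several ingredients are borrowed. The mean square over $n$ is the method of Alon and Peres. Differencing is due to Weyl and van der Corput (see \cite[Chapter 1, \S3]{KN}), and the kernel is that of de la Vall\'ee Poussin. Exploiting the small differences of an infinite set is familiar from Furstenberg's work \cite{F}. We select points greedily as in \cite{FS}, subject to a condition like the one in \cite{BF2}. The minimal choice of $W$ condenses the descent in \cite{KL}, and our proof of (1) $\Rightarrow$ (2) is a variant of the one given there.

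The effective theorem of Kelly and L\^e requires no further ideas. Let $k(\ep;L,N,\bA)$ be the supremum of the sizes of the finite sets $X\subset\T^N$ for which no $\bA(n)X$, $n\geq1$, is $\ep$-dense in a translate of a subtorus. Let $\|\bA_*\|_\infty$ be the largest absolute value of an entry of $A_1,\dots,A_D$.

\begin{theorem}\label{effective}
If $\bA(x)$ satisfies \textup{(a)} and \textup{(b)}, and $0<\ep\leq1/2$, then
\[
k(\ep;L,N,\bA)\ll_{N,L,D}\|\bA_*\|_\infty^{N}\left(\frac1\ep\right)^{18\cdot2^DLN}.
\]
\end{theorem}

A bound of this shape is \cite[Theorem 3]{KL}. There both exponents grow exponentially in $N$, although only polynomially in $D$; see Remark \ref{exponents}.

Section \ref{prelim} contains the two lemmas. Theorem \ref{main} is proved in Section \ref{infinite} and Theorem \ref{effective} in Section \ref{finite}. Section \ref{concluding} comments on the hypotheses.

\section{Notation and preliminaries}\label{prelim}

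\subsection{Notation}
We put $e(t)=\exp(2\pi it)$. The image in $\T^\ell$ of a point or set $E$ in $\R^\ell$ is written $[E]$, and $\|\bz\|$ is the distance from $\bz\in\R^\ell$ to $\Z^\ell$ in the sup norm $\|\cdot\|_\infty$. Diameters in $\R^\ell$ refer to the sup norm. Subscripts on $\ll$ list the parameters on which the implied constant depends.

A subspace of $\R^\ell$ is \emph{rational} if it is spanned by rational vectors or, equivalently, defined by rational linear equations. If $V$ is a nonzero rational subspace, then $[V]$ is a subtorus.

\subsection{Preliminaries}
For a real polynomial $P$, let
\[
\mu(P)=\limsup_{R\to\infty}\left|\frac1R\sum_{n=1}^Re(P(n))\right|.
\]
If $P_1,\dots,P_K$ satisfy $\mu(P_i-P_j)\leq1/K$ for all $i\neq j$, then
\begin{equation}\label{square}
\limsup_{R\to\infty}\frac1R\sum_{n=1}^R\left|\frac1K\sum_{i=1}^Ke(P_i(n))\right|^2\leq\frac2K.
\end{equation}
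Indeed, when the square is expanded, the diagonal terms contribute $1/K$ and the others at most $1/K$. We apply \eqref{square} twice: now to the shifts of one polynomial, and later to the points of $X$.

\begin{lemma}\label{small}
Let $K$ be a positive integer and let $P$ be a real polynomial of degree $d\geq1$ with leading coefficient $\alpha$. If $d!\,(2K)^{2^d-2}|\alpha|<1$, then $\mu(P)\leq1/K$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $K$ at once. If $d=1$, then $0<|\alpha|<1$, so the geometric sums $\sum_{n\leq R}e(P(n))$ are bounded and $\mu(P)=0$.

Let $d\geq2$. Put $J=2K^2$ and $P_i(x)=P(x+i)$ for $1\leq i\leq J$. For $i\neq j$, the polynomial $P_i-P_j$ has degree $d-1$ and leading coefficient $\beta=d(i-j)\alpha$. Since $|i-j|\leq 2J=(2K)^2$,
\[
(d-1)!\,(2J)^{2^{d-1}-2}|\beta|\leq d!\,(2K)^{2^d-2}|\alpha|<1,
\]
and so $\mu(P_i-P_j)\leq1/J$ by induction. Replacing $e(P(n))$ by $\frac1J\sum_ie(P_i(n))$ changes its average over $1\leq n\leq R$ by $O(J/R)$. Hence Cauchy--Schwarz and \eqref{square} give $\mu(P)^2\leq2/J=1/K^2$.
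\end{proof}

Given $0<\ep\leq1/2$, let $M$ be the least positive integer for which
\begin{equation}\label{M}
\cos^{2M}(\pi\ep)<\frac1{2B},\qquad\text{where } B=(2M+1)^L.
\end{equation}
It exists because the left side decays exponentially in $M$. For a subspace $V$ of $\R^L$, let
\[
F(V)=\{\bm\in\Z^L:\|\bm\|_\infty\leq M,\ \bm\notin V^\perp\}.
\]
This set has at most $B$ elements.

\begin{lemma}\label{kernel}
Suppose that $\bz_1,\dots,\bz_K\in V$ and that
\[
\left|\frac1K\sum_{i=1}^Ke(\bm\cdot\bz_i)\right|\leq\frac1{2B}\qquad\text{for all }\bm\in F(V).
\]
Then $\{[\bz_1],\dots,[\bz_K]\}$ is $\ep$-dense in $[V]$.
\end{lemma}

\begin{proof}
By the binomial theorem,
\[
\phi(\bz):=\prod_{l=1}^L\cos^{2M}(\pi z_l)=\sum_{\|\bm\|_\infty\leq M}c_{\bm}\,e(\bm\cdot\bz),
\qquad c_{\bm}=\prod_{l=1}^L4^{-M}\binom{2M}{M+m_l}.
\]
These $B$ coefficients are positive, their sum is $\phi(\bzero)=1$, and $c_{\bzero}$ is the largest. Thus $c_{\bzero}\geq1/B$. Let $\bt\in V$, and average the expansion of $\phi(\bz_i-\bt)$ over $i$. Each $\bm\in V^\perp$ contributes exactly $c_{\bm}$, and each other $\bm$ contributes at most $c_{\bm}/(2B)$ in absolute value. Therefore
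\[
\frac1K\sum_{i=1}^K\phi(\bz_i-\bt)\geq c_{\bzero}-\frac1{2B}\geq\frac1{2B}>\cos^{2M}(\pi\ep).
\]
As $\phi(\bz)\leq\cos^{2M}(\pi\ep)$ whenever $\|\bz\|\geq\ep$, some $i$ has $\|\bz_i-\bt\|<\ep$.
\end{proof}

\section{The infinite version}\label{infinite}

We first dispose of (1) $\Rightarrow$ (2). Every subtorus has an element of order two, and that element is at distance $1/2$ from $\bzero$. So if $E$ is $\frac18$-dense in a translate $S$ of a subtorus, then $E\cap S$ has diameter greater than $1/4$.

\begin{proof}[Proof of necessity of \textup{(a)}]
If (a) fails, there is a nonzero $\bw\in\Q^N$ with $\bA(n)\bw=A_0\bw$ for all $n$. Let $X=\{[s\bw]:0\leq s\leq\delta\}$, with $\delta>0$ so small that $A_0X$ has diameter at most $1/4$. Then $X$ is infinite, and $\bA(n)X=A_0X$ is not $\frac18$-dense in any translate of a subtorus.
\end{proof}

\begin{proof}[Proof of necessity of \textup{(b)}]
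If (b) fails, then after rescaling we have $\bv\in\Z^L$ and $\bw\in\Q^N$ with $\bv\cdot\bA(n)\bw=1$ for all $n$. Let $X=\{[s\bw]:0\leq s\leq1/4\}$. The homomorphism $\chi:\T^L\to\T$ given by $\chi([\bz])=[\bv\cdot\bz]$ sends $\bA(n)[s\bw]$ to $[s]$. Hence $X$ is infinite, and $\chi$ maps $\bA(n)X$ bijectively onto the arc $0\leq s\leq1/4$.

Let $S$ be a translate of a subtorus. Then $\chi(S)$ is a point or all of $\T$. In the first case $S$ contains at most one point of $\bA(n)X$. In the second, $S$ contains a point where $\chi=1/2$, and its distance from $\bA(n)X$ is at least $1/(4L\|\bv\|_\infty)$. In neither case is $\bA(n)X$ $\ep$-dense in $S$ for $\ep=1/(8L\|\bv\|_\infty)$.
\end{proof}

The converse and Theorem \ref{effective} both come from the next proposition. Assume (a) and (b), let $0<\ep\leq1/2$, take $M$ and $B$ from \eqref{M}, and define $K$ and $\eta$ by
\begin{equation}\label{parameters}
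K=9B^3,\qquad \frac1\eta=D!\,(2K)^{2^D}LNM\|\bA_*\|_\infty.
\end{equation}

\begin{proposition}\label{key}
Let $W$ be a nonzero rational subspace of $\R^N$, and put $V=A_1W+\cdots+A_DW$. Then $[V]$ is a subtorus. Suppose that $Y$ lies in a coset of $W$, has diameter at most $\eta$, and cannot be covered by $BK$ or fewer cosets of proper rational subspaces of $W$. Then, for some $n\geq1$, the set $\bA(n)[Y]$ is $\ep$-dense in a translate of $[V]$.
\end{proposition}

\begin{proof}
The subspace $V$ is rational, and it is nonzero by (a), so $[V]$ is a subtorus. By (b), we have $\bv\cdot A_0\bw=0$ for all rational $\bv\in V^\perp$ and rational $\bw\in W$. Such vectors span $V^\perp$ and $W$, so $A_0W\subset V$. Thus $\bA(n)W\subset V$ for all $n$.

For $\bm\in F(V)$, the rational subspace
\[
W_{\bm}=\{\bw\in W:\bm\cdot A_d\bw=0\text{ for }d=1,\dots,D\}
\]
is proper in $W$, because $\bm\notin V^\perp$. Choose $\bx_1,\dots,\bx_K\in Y$ in turn, taking $\bx_j$ outside the cosets $\bx_i+W_{\bm}$ with $i<j$ and $\bm\in F(V)$. This is possible, since there are fewer than $BK$ of them. Put
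\[
\bz_i(n)=\bA(n)(\bx_i-\bx_1)\in V.
\]

Let $\bm\in F(V)$ and $i\neq j$. Since $\bx_i-\bx_j\in W\setminus W_{\bm}$,
\[
\bm\cdot\bz_i(n)-\bm\cdot\bz_j(n)=\sum_{d=0}^Dn^d\,\bm\cdot A_d(\bx_i-\bx_j)
\]
is a non-constant polynomial in $n$. Its leading coefficient has absolute value at most $LNM\|\bA_*\|_\infty\eta=1/(D!\,(2K)^{2^D})$, so Lemma \ref{small} gives $\mu(\bm\cdot\bz_i-\bm\cdot\bz_j)\leq1/K$. Applying \eqref{square} for each $\bm$ and adding, we obtain
\[
\limsup_{R\to\infty}\frac1R\sum_{n=1}^R\ \sum_{\bm\in F(V)}\left|\frac1K\sum_{i=1}^Ke(\bm\cdot\bz_i(n))\right|^2\leq\frac{2B}K<\frac1{(2B)^2}.
\]
So for some $n\geq1$ the sum over $\bm$ is less than $1/(2B)^2$. By Lemma \ref{kernel}, the points $[\bz_i(n)]$ are $\ep$-dense in $[V]$. In other words, the points $\bA(n)[\bx_i]$ are $\ep$-dense in $\bA(n)[\bx_1]+[V]$.
\end{proof}

\begin{proof}[Proof of sufficiency of \textup{(a)} and \textup{(b)}]
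Regard the infinite set $X$ as a subset of $[0,1)^N$. Among the rational subspaces of $\R^N$ having a coset that contains infinitely many points of $X$, choose one, $W$, of least dimension. Let $C$ be such a coset. Clearly $W\neq\{\bzero\}$. Put $\mT=[A_1W+\cdots+A_DW]$, which depends only on $X$ and $\bA$.

Now let $0<\ep\leq1/2$. The set $X\cap C$ is infinite and bounded, so it has an infinite subset $Y$ of diameter at most $\eta$. By minimality, each coset of a proper rational subspace of $W$ contains only finitely many points of $Y$. Hence Proposition \ref{key} applies, and some $\bA(n)X$ is $\ep$-dense in a translate of $\mT$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The finite version}\label{finite}

For a finite set, we replace ``infinitely many'' in the choice of $W$ by ``more than $(BK)^{\dim W}$''.

\begin{proof}[Proof of Theorem \ref{effective}]
Let $X\subset[0,1)^N$ have more than $(BK/\eta)^N$ points. Since $1/\eta$ is an integer, $[0,1)^N$ splits into $\eta^{-N}$ cubes of side $\eta$. One of them meets $X$ in a set $Z$ with $|Z|>(BK)^N$.

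Choose a rational subspace $W$ of least dimension having a coset $C$ with $|Z\cap C|>(BK)^{\dim W}$. The space $\R^N$ has this property and $\{\bzero\}$ does not, so $W$ exists and is nonzero. By minimality, a coset of a proper rational subspace of $W$ contains at most $(BK)^{\dim W-1}$ points of $Z$. Hence $BK$ such cosets cannot cover $Y=Z\cap C$, and Proposition \ref{key} applies. This shows that
\begin{equation}\label{bound}
k(\ep;L,N,\bA)\leq(BK/\eta)^N.
\end{equation}

It remains to estimate the parameters. As $\cos^2(\pi\ep)\leq1-4\ep^2\leq\exp(-4\ep^2)$, the inequality in \eqref{M} holds for the integer $\lceil c\,\ep^{-3}\rceil$ once $c=c(L)$ is large enough. Thus $M\ll_L\ep^{-3}$, and \eqref{parameters} gives
\[
BK/\eta\ll_{N,L,D}\|\bA_*\|_\infty M^{1+4L+3\cdot2^DL}\leq\|\bA_*\|_\infty M^{6\cdot2^DL}\ll_{L,D}\|\bA_*\|_\infty\,\ep^{-18\cdot2^DL}.\qedhere
\]
\end{proof}

\begin{remark}\label{exponents}
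The power $N$ of $\|\bA_*\|_\infty$ cannot be lowered. For a positive integer $h$, the matrix $h\bA$ still satisfies (a) and (b), and $h\bA(n)$ annihilates the $h^N$ points of $\T^N$ of order dividing $h$. Hence $k(\frac18;L,N,h\bA)\geq h^N$.

The factor $2^D$ is the cost of differencing, and it disappears if one is willing to quote Weyl and Hua. Let $P$ have degree $d$ with $1\leq d\leq D$, and leading coefficient $\alpha$. If $P-P(0)$ has an irrational coefficient, Weyl's theorem gives $\mu(P)=0$. Otherwise its coefficients have a least common denominator $q\geq1/|\alpha|$, and Hua's bound in the form of \cite{St} states that $\mu(P)\ll_dq^{-1/d}$. In both cases $\mu(P)\ll_D|\alpha|^{1/D}$. We may therefore replace $D!\,(2K)^{2^D}$ in \eqref{parameters} by $c_DK^D$ for a suitable integer $c_D$, and \eqref{bound} becomes
\[
k(\ep;L,N,\bA)\ll_{N,L,D}\|\bA_*\|_\infty^N\,\ep^{-24DLN}.
\]
\end{remark}

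\section{Concluding remarks}\label{concluding}

Suppose that $\bv\cdot\bA_*(x)\bw\neq0$ for all nonzero integer vectors $\bv$ and $\bw$. Then (a) and (b) hold, and $V=\R^L$ in Proposition \ref{key} for every $W$. Both of our proofs then give density in all of $\T^L$. This recovers the uniform Glasner property of \cite{BF1}, with a different bound.

Condition (b) was used only to show that $A_0W\subset V$, which puts the dilated points exactly on a translate of $\mT$. Our definition of $\ep$-density requires this, as does the proof of necessity in \cite{KL}. If one asks only that each point of the translate be within $\ep$ of $\bA(n)X$, then (a) alone is necessary and sufficient. The proof of its necessity is unchanged. For sufficiency, run the argument of Section \ref{infinite} with $\bA_*$, which always satisfies (b), and take $Y$ so small that $A_0Y$ also has diameter less than $\ep$. Every point of some translate of $\mT$ is then within $2\ep$ of $\bA(n)[Y]$.

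\end{document}
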